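# Limits of maximal flats: rank two, and universality in higher rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haettel determined the degenerations of apartments, and hence the visual limits of maximal flats, in rank one, in type $A_2$, for a family of classical groups of rank two, and for $\mathrm{PGL}_4$. We complete the classification for all symmetric spaces of rank two, and for all groups of type $B_2$ or $BC_2$ over every local field. In arbitrary rank, we determine the symmetric spaces in which every combinatorially possible degeneration occurs. For the groups $\mathrm{PGL}_n$, we determine which conditions can replace Haettel's cross-ratio conditions: over $\mathbb R$ and the $p$-adic fields, they are exactly the closed semialgebraic ones.

## 1. Introduction

Let $K$ be a local field and $G$ the group of $K$-points of a connected semisimple $K$-group. Let $\mathcal I$ be its compact spherical building and $\mathcal A$ a fixed apartment.

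A *morphism* is a type-preserving simplicial map $f:\mathcal A\to\mathcal I$. The injective morphisms are the marked apartments $g|_{\mathcal A}$, $g\in G$. We call $f$ a *limit* if it lies in their closure.

Haettel [H] proved that the visual limits of divergent sequences of maximal flats, in the symmetric space or Bruhat–Tits building of $G$, are exactly the sets $f(\mathcal A)$ with $f$ a non-injective limit. The problem is therefore to decide which morphisms are limits. It reduces to the case where $\mathcal I$ is irreducible.

### Previous results

To my knowledge, the best known results are the following, from [H].

* In types $A_1$ and $A_2$, every morphism is a limit.
* In a Moufang quadrangle, call $f$ a *quadripod* if its image is four distinct edges at one vertex. Every other morphism is a limit, except possibly for two degenerate classes.
* The quadripods and these two classes are settled for Hermitian forms of Witt index 2 and dimension at least 5, in characteristic different from 2. For example, for $\mathrm{SO}(2,n)$ a quadripod centred at an isotropic plane is a limit if and only if its cross-ratio satisfies $c\le1$.
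* For $\mathrm{PGL}_4(K)$ all limits are determined, by cross-ratio conditions on two families.

Earlier, Babson, Gunnells and Scott [BGS] had found equations for the space of limits for $\mathrm{PGL}_4(\mathbb C)$.

### New results

In rank two, $\mathcal A$ is a cycle $(v_i)_{i\in\mathbb Z/2p}$, and a morphism is a closed walk of length $2p$. Put $C_0=v_0v_1$ and $C_\infty=v_{-1}v_0$. Let $U_i$ be the root group fixing $v_i,\dots,v_{i+p}$, and let $L$ be the common stabiliser of $v_0$ and $v_p$.

A *spider* with centre $v$ is a morphism made of $k$ successive loops at $v$, called *legs*, whose first edges are pairwise distinct. Each leg is either *short*, of the form $vwv$, or *long*, of the form $vwv'wv$ (where $v'=v$ is allowed).

Choose the numbering and translate by $G$ so that $v=v_0$. If the $j$-th leg has first edge $lC_0$ with $l\in L$, put $N_j=lU_1l^{-1}$ if it is short, and $N_j=lU_1U_2l^{-1}$ if it is long. We say that the spider *closes* if
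$$n_1\cdots n_k=1,\qquad n_j\in N_j,\tag{1}$$
has a solution other than $(1,\dots,1)$.

**Theorem A.** *Let $G$ have rank two.*

1. *If $K=\mathbb C$, every morphism is a limit. This includes $G_2(\mathbb C)$.*
2. *Let $p=4$, with $K$ arbitrary. Every morphism other than a quadripod is a limit. Every quadripod is a translate of one with successive edges $(aC_0,C_0,bC_0,C_\infty)$, where $a,b\in U_4$. This quadripod is a limit if and only if*
$$[a,x]_2=[b,y]_2\quad\text{for some }x,y\in U_1\setminus\{1\}.$$
*Here $[a,x]_2$ is the $U_2$-component of $axa^{-1}x^{-1}\in U_2\times U_3$.*
3. *For split $G_2(\mathbb R)$, the morphisms that are not limits are exactly the spiders that do not close.*

Together with Haettel's result for $A_2$, this settles all symmetric spaces of rank two. Part 2 includes the exceptional groups and characteristic 2. Equation (1) for $G_2(\mathbb R)$ is made explicit in Section 4.

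**Theorem B.**

1. *If $\mathcal I$ is irreducible of rank at least 3, over any local field, then some morphism onto two adjacent chambers is not a limit.*
2. *For an irreducible symmetric space of non-compact type, every morphism is a limit if and only if the group has rank one or is locally isomorphic to one of*
$$\mathrm{SL}_3(\mathbb R),\ \mathrm{SL}_3(\mathbb C),\ \mathrm{SL}_3(\mathbb H),\ E_{6(-26)},\ \mathrm{SO}_5(\mathbb C),\ \mathrm{Sp}(2,2),\ G_2(\mathbb C).$$

Now let $G=\mathrm{PGL}_n(K)$ with $n\ge4$. The vertices of $\mathcal A$ are the proper non-empty subsets $J\subset\{1,\dots,n\}$. Put $F_i=\langle e_1,\dots,e_i\rangle$. Any function $x$ from 3-subsets to $\mathbb P^1(K)$ defines a morphism
$$f_x(J)=F_{|J|}\quad(|J|\ne3),\qquad f_x(J)=F_2+K\,(x(J)e_3+e_4)\quad(|J|=3),$$
where $x(J)=\infty$ gives $F_3$. As with a quadripod, the image consists of chambers sharing a panel.

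A *pattern* is such a function in which each value is either a constant or one of the variables $c_1,\dots,c_m$. Its *limit locus* is the set of $c\in K^m$ for which the resulting morphism is a limit.

**Theorem C.** *If $K$ is $\mathbb R$ or a finite extension of $\mathbb Q_p$, the limit loci of patterns, as $n$ varies, are exactly the closed semialgebraic subsets of $K^m$. If $K=\mathbb C$, they are exactly the Zariski closed subsets.*

*Over any local field, every set*
$$\Omega=\{c\in K^m:\ \exists z\in K^r\text{ with all }|z_i|\le1\text{ and }\Phi_1(c,z)=\dots=\Phi_l(c,z)=0\}\tag{2}$$
*is a limit locus. Here the $\Phi_j$ are polynomials over $K$, and $r=0$ if $K=\mathbb C$. If $K$ is $\mathbb R$, $\mathbb C$ or $\mathbb Q_p$ and the $\Phi_j$ have integer coefficients, only the constants $0,1,\infty$ are needed.*

For example, in some $\mathrm{PGL}_n(\mathbb R)$ there is a pattern on four chambers with cross-ratio $c$ that is a limit exactly when $c\in[2,3]\cup\{7\}$. We also give a morphism for $\mathrm{PGL}_7(K)$ that is a limit exactly when $\operatorname{char}K=2$.

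If the marking is forgotten, the stable answer is simple.

**Theorem D.** *Let $\Sigma$ be a finite non-empty union of chambers in the building of $\mathrm{PGL}_d(K)$. For $n>d$, identify that building with the link of the simplex $\tau=(F_i)_{i\le k\text{ or }i\ge k+d}$ in the building of $\mathrm{PGL}_n(K)$. The join $\tau*\Sigma$ is a visual limit of maximal flats for some $n$ and $k$ if and only if $\Sigma$ is gallery-connected.*

We do not treat hexagons over non-Archimedean fields, and we do not list all limits for individual groups of rank at least 3.

## 2. Coordinates

We use standard structure theory [BT, TW]. Let $S$ be the maximal split torus of $\mathcal A$ and $Z$ its centraliser. Fix a chamber $C_0$ of $\mathcal A$, with stabiliser $ZU^-$, and let $U$ be the opposite unipotent group. The root group $U_\alpha$ is taken to contain $U_{2\alpha}$.

* The map $u\mapsto uC_0$ identifies $U$ with an open set of chambers, the *big cell*. By Zariski density, $G$ can move any finite set of chambers into it.
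* For a simple root $\alpha$, the chambers $uC_0$ and $u'C_0$ share their $\alpha$-panel if and only if $u^{-1}u'\in U_\alpha$.
* If a cocharacter has positive weights on a product of root groups, some compact set avoiding the identity meets each of its non-trivial orbits there.

The set of limits is closed and $G$-invariant. We use this throughout.

## 3. Rank two

The building is a graph of girth $2p$. Write $U_p=U_\alpha$ and $U_1=U_\beta$. Then $U=N\rtimes U_\alpha$, with $N=U_1\cdots U_{p-1}$. Either simple root may serve as $\alpha$.

A morphism into the big cell is given, up to translation by $U$, by a word $y_1x_1\cdots y_px_p=1$ with $y_i\in U_\alpha$ and $x_i\in U_\beta$. Putting $a_i=y_1\cdots y_i$, this becomes
$$\prod_{i=1}^p a_ix_ia_i^{-1}=1,\qquad a_p=1.\tag{3}$$
A letter is trivial exactly where the walk backtracks. So the morphism is injective if and only if no letter is trivial.

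By the girth, the image of a non-injective morphism is a tree. Removing backtracks one at a time shows that the morphism factors through the contour walk of a plane tree with $p$ edges.

Such trees correspond to the non-crossing partitions $\pi$ of $\mathbb Z/p$: a block consists of the indices $i$ whose letters $x_i$ lie at the same vertex. A morphism factors through the tree exactly when the letters at each vertex multiply to 1 in cyclic order. Equivalently, it belongs to
$$Y_\pi=\{a_i\text{ is constant on each block, and the }x_i\text{ in each block multiply to }1\}.$$
The set $Y_\pi$ is a product of $p-1$ root groups. The morphisms that embed the tree are dense in it.

**Proof of Theorem A(1).** Over $\mathbb C$, equation (3) consists of $p-1$ equations in $2p-1$ unknowns. Every irreducible component of the solution set thus has dimension at least $p$. The non-injective locus $\bigcup Y_\pi$ has dimension $p-1$. Its complement is therefore Zariski dense, and hence dense. ∎

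**Lemma 1.** *If $f$ does not backtrack along some $p-1$ consecutive edges, then $f$ is a limit.*

*Proof.* The walk along the other $p+1$ edges is a limit of non-backtracking walks, obtained by perturbing its letters. Each of these is a minimal gallery between opposite chambers, so it extends to a marked apartment.

A subsequence of these apartments converges to a morphism agreeing with $f$ on the $p+1$ edges. The two end vertices are at distance $p-1$, so only one walk of that length joins them. Hence this morphism is $f$. ∎

The groups $N_j$ in (1) are well defined, because the stabiliser $ZU_0$ of $C_0$ in $L$ normalises $U_1$ and $U_1U_2$. The unipotent radical of $\mathrm{Stab}(v_0)$ fixes every edge at $v_0$. So whether a spider closes does not depend on the translation chosen.

**Lemma 2.** *Let $f$ be a spider. Assume that all its legs are short, or that $G=G_2(\mathbb R)$.*

1. *If $f$ closes and has at most two long legs, then it is a limit.*
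2. *If $f$ is a limit, then it closes.*

*Proof.* Let $\lambda$ be a cocharacter central in $L$ such that $\lambda(t)$ contracts $N$ as $t\to0$.

(1) If $n\in U_1\setminus\{1\}$, the path $v_0,v_1,nv_0$ does not backtrack. If $n\in U_1U_2\setminus U_1$, the path $v_0,v_1,v_2,nv_1,nv_0$ does not backtrack. Thus each $n_j\ne1$ in a non-trivial solution of (1) gives a non-backtracking path from $v_0$ to $n_jv_0$, no longer than the $j$-th leg. It starts with the first edge $D_j$ of that leg and ends with $n_jD_j$.

Translate these paths by $n_1\cdots n_{j-1}$ and concatenate them. Since the $D_j$ are distinct, the result is a closed non-backtracking walk of length at most $2p$. By the girth, its length is exactly $2p$. So it is an apartment, and in particular every $n_j\neq1$.

Apply $\lambda(t)$ and let $t\to0$. The apartment converges to a spider with the same first edges and leg lengths as $f$, whose long legs lie on geodesics from $v_0$ to $v_p$.

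By closedness, we may assume $v'\ne v_0$ on each long leg of $f$. There are at most two long legs, so they lie in one apartment, and hence on geodesics to one vertex opposite $v_0$. The unipotent radical of $\mathrm{Stab}(v_0)$ moves that vertex to $v_p$. So $f$ is a translate of the limit just constructed.

(2) Put $f$ in the form (3). The $a_iC_0$ are then the first edges of its legs, with long legs listed twice.

Take injective solutions of (3) converging to $f$, and group their factors according to the legs. This gives relations $n_1\cdots n_k=1$ in $N$, with each $n_j\neq1$ by the girth. Conjugating by $\lambda$ does not change the $a_i$. So we may assume that the tuples $(n_j)$ converge to a non-trivial tuple.

It remains to see that $\lim n_j\in N_j$. This is clear for a short leg. For a long leg in $G_2(\mathbb R)$, conjugate by the convergent sequence $a_i$ to get
$$n_j=x_\beta(b)\,x_\alpha(\varepsilon)x_\beta(b')x_\alpha(-\varepsilon),\qquad\varepsilon\to0,$$
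where $x_\alpha,x_\beta$ parametrise the root groups. The Baker–Campbell–Hausdorff formula gives the components of $\log n_j$, up to non-zero constants, as follows.

*If $\alpha$ is short*, the components on $\beta,\ \beta+\alpha,\ \beta+2\alpha,\ \beta+3\alpha,\ 2\beta+3\alpha$ are
$$b+b',\quad b'\varepsilon,\quad b'\varepsilon^2,\quad b'\varepsilon^3,\quad bb'\varepsilon^3.$$
The first two are bounded, so the last three tend to 0. Here $U_2=U_{\beta+\alpha}$.

*If $\alpha$ is long*, the components on $\beta,\ \beta+\alpha,\ 2\beta+\alpha,\ 3\beta+\alpha,\ 3\beta+2\alpha$ are
$$b+b',\quad b'\varepsilon,\quad bb'\varepsilon,\quad bb'(b-b')\varepsilon,\quad bb'^2\varepsilon^2.$$
Along a subsequence, either $b$ and $b'$ are bounded, or $|b|\to\infty$, $b'/b\to-1$ and $b^3\varepsilon$ is bounded. In both cases the second, third and fifth components tend to 0. Here $U_2=U_{3\beta+\alpha}$.

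In each case the limit lies in $U_1U_2$. ∎

**Proof of Theorem A(2).** A tree with four edges is a path, a tripod with legs of lengths $2,1,1$, or a star. In the first two cases the contour contains a non-backtracking path of length 3. So $Y_\pi$ consists of limits, by Lemma 1.

For a star, let $\alpha$ correspond to the centre, so that all $x_i=1$. If $a_i=a_j$ for some $i\ne j$, the morphism also lies in $Y_\pi$ for the partition whose only non-singleton block is $\{i,j\}$. That tree is not a star, so the morphism is a limit.

Only quadripods remain. The group $L$ is 2-transitive on the edges at $v_0$, which gives the stated normal form. The group attached to $C_\infty$ is $U_3$, so (1) reads
$$(axa^{-1})\,w\,(by^{-1}b^{-1})\,z=1,\qquad x,w,y\in U_1,\quad z\in U_3.$$
Reducing modulo $U_2U_3$ gives $w=x^{-1}y$. The equation becomes $[a,x][b,y]^{-1}z=1$, which can be solved for $z$ exactly when $[a,x]_2=[b,y]_2$. We saw above that all factors of a non-trivial solution are non-trivial. Lemma 2 finishes the proof. ∎

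For an orthogonal group with anisotropic kernel $q$ and a plane-type centre, $[a,x]_2=\pm aq(x)$ and $a/b=1-c$. This recovers Haettel's criterion that $1-c$ be a ratio of non-zero values of $q$.

## 4. The real hexagon

### The closing equation

If $\alpha$ is long, $N$ is the free 3-step nilpotent group on $\mathbb R^2$. For six short legs, (1) asks for a closed plane hexagon with sides in six prescribed directions, whose signed area and first moments vanish.

If $\alpha$ is short, $N$ is the Heisenberg group on binary cubics, with symplectic form $\omega(l^3,m^3)=\det(l,m)^3$. An edge at $v_0$ is a linear form $l_j$, up to scale. Equation (1) becomes
$$\sum_j w_j=0,\qquad \sum_{i<j}\omega(w_i,w_j)=0,$$
where the cubic $w_j$ is divisible by $l_j^3$ for a short leg and by $l_j^2$ for a long leg.

**Lemma 3.** *If $\alpha$ is short, a spider with three long legs does not close.*

*Proof.* Normalise the forms to $x,\ y,\ x+y$, and write $w_3=-(x+y)^2(sx+ty)$. The first equation gives
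$$w_1=sx^3+(2s+t)x^2y,\qquad w_2=(s+2t)xy^2+ty^3.$$
Since $\omega(x^2y,xy^2)=-\frac13$, the second equation is
$$0=\omega(w_1,w_2)=st-\tfrac13(2s+t)(s+2t)=-\tfrac23(s^2+st+t^2).$$
So $s=t=0$. ∎

### The other trees

Take $\alpha$ short, and write $a_i=x_\alpha(X_i)$ and $x_i=x_\beta(b_i)$. We drop the normalisation $X_6=0$, which only adds a common translation of the $X_i$. Equation (3) then says
$$\sum_i b_iX_i^k=0\quad(k=0,1,2,3),\tag{4}$$
$$Q:=\sum_{i<j}b_ib_j(X_j-X_i)^3=0.$$
Let $M\subset\mathbb R^{12}$ be the set defined by (4). The non-injective solutions form the 6-dimensional linear spaces $Y_\pi$.

**Lemma 4.** *Let $(X,b)$ be a solution. Suppose the $X_i$ take $r$ values, of which $r'$ are taken at some index with $b_i\ne0$. If $r+r'\ge4$, and $Q$ takes both signs on $M$ arbitrarily near $(X,b)$, then $(X,b)$ is a limit.*

*Proof.* Put $v(X)=(1,X,X^2,X^3)$. The image of the differential of (4) is spanned by the vectors $v(X_i)$ and $b_iv'(X_i)$. These span $\mathbb R^4$ by Hermite interpolation. So $M$ is an 8-manifold near the point.

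In a small ball of $M$, the complement of $\bigcup Y_\pi$ is dense and connected, because the $Y_\pi$ have codimension 2. Hence $Q$ has a zero in that complement. Such a zero is a marked apartment. ∎

We obtain sign changes from five-term solutions of (4). For distinct $X_1,\dots,X_5$, the numbers $b_i=t/\prod_{j\ne i}(X_i-X_j)$ satisfy (4). We claim that
$$Q=\frac{\kappa\,t^2}{\prod_{i\in\mathbb Z/5}(X_i-X_{i+2})}\quad\text{for a constant }\kappa\ne0.\tag{5}$$

Indeed, $Q/t^2$ is homogeneous of degree $-5$, with at most simple poles along the hyperplanes $X_i=X_j$. By (4), $Q$ is cyclically invariant, and its terms with $i\le2<j$ sum to zero. The remaining terms have no pole along $X_1=X_2$. Hence there is no pole along any $X_i=X_{i+1}$, and (5) follows by degree. If $\kappa$ were zero, the building would contain a closed non-backtracking walk of length 10.

We write partitions by their non-singleton blocks. The table gives three families of five-term solutions, depending on $\varepsilon\to0$. In each, the leading coefficients of the differences can be chosen to reach any generic point of the stated kind. In row (ii), for instance, take $(X_2-X_3,\,X_3-X_1,\,X_1-X_2)$ proportional to the desired $(b_1,b_2,b_3)$.

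| | Limit point | Orders of the small differences | Order of $t$ | Order of $Q$ |
|---|---|---|---|---|
| (i) | {13} or {13}{45} | $X_1-X_3$: $\varepsilon$; for a block {45}, $X_4-X_5$: $\varepsilon$ | $\varepsilon$ | $\varepsilon$ |
| (ii) | {123} or {123}{45} | within {123}: $\varepsilon$; for a block {45}, $X_4-X_5$: $\varepsilon^2$ | $\varepsilon^2$ | $\varepsilon^3$ |
| (iii) | $X_1=\dots=X_4\ne X_5$, $b=(s,-s,s',-s',0)$ | $X_1-X_3$: $\varepsilon$; $X_1-X_2$ and $X_3-X_4$: $\varepsilon^2$ | $\varepsilon^4$ | $\varepsilon^5$ |

In every row, $Q$ changes sign with $\varepsilon$.

There are two ways to pass to six terms while preserving (4) and $Q$. We may insert an index with $b_i=0$. Or we may split an index into two consecutive ones with the same $X_i$, dividing $b_i$ between them.

Up to dihedral symmetry, there are 24 non-crossing partitions of $\mathbb Z/6$. Subscripts below are orbit sizes, and they sum to the Catalan number 132.

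* **(a)** {13}₆, {14}₃, {124}₁₂, {12}{35}₁₂, {12}{36}₆, {13}{46}₃, {12}{36}{45}₃.
* **(b)** {123}₆, {1234}₆, {123}{45}₁₂, {123}{46}₆, {124}{56}₁₂, {1234}{56}₆, {123}{456}₃.
* **(c)** (all singletons)₁, {12}₆, {12}{34}₆, {12}{45}₃, {12}{34}{56}₂.
* **(d)** {123456}₁, {12345}₆, {1235}₆, {1245}₃, {135}₂.

Lists (c) and (d) are the trees of the spiders with the two types of centre.

**Lemma 5.** *The following morphisms are limits:*

* *all points of $Y_\pi$ for $\pi$ in (a) or (b);*
* *all points of $Y_{\{135\}}$;*
* *all points with*
$$X_1=X_2=X_4=X_5,\qquad b=(s,-s,0,s',-s',0).\tag{6}$$

*Proof.* By closedness it suffices to treat generic points. These satisfy $r+r'\ge4$, so we need only a sign change of $Q$.

Each partition in (a) reduces to row (i), and each partition in (b) reduces to row (ii), by deleting a singleton or by merging two consecutive indices of one block. Family (6) reduces to row (iii) by deleting index 3.

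For {135}, translate so that $X_1=X_3=X_5=0$. Choose non-zero $\dot b_2,\dot b_4,\dot b_6$ such that $\sum\dot b_jv(X_j)$ lies in the span of $v(0)$ and $v'(0)$. By also varying $b_1$ and $X_1$, we extend these to a tangent vector to $M$. The derivative of $Q$ along it is
$$2\dot b_2X_2^3\,b_1+2\dot b_4X_4^3\,(b_1+b_3),$$
which is generically non-zero. ∎

**Proof of Theorem A(3).** Suppose $f$ is not a limit. By Lemma 5, every tree through which it factors is in (c) or (d). Choose one with as many long legs as possible. We claim that its legs have distinct first edges, so that $f$ is a spider.

For this combinatorial step, let $\alpha$ correspond to the centre. The partition is then in (c), and its blocks are the legs. If two legs have the same first edge, merging their blocks gives another non-crossing partition through which $f$ factors.

The merged partition is not in (c), by maximality. The only member of (d) obtainable by one such merge is {1245}. So the legs are long, short, long, short, and the two long legs share their first edge $vw$. The walk has the form
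$$v\,w\,a\,w\,v\,c\,v\,w\,b\,w\,v\,d\,v.$$
This form is symmetric in $v$ and $w$. So $f$ belongs to family (6), whichever type $v$ has. This contradicts Lemma 5 and proves the claim.

A spider that does not close is not a limit, by Lemma 2(2). A spider that closes and has at most two long legs is a limit, by Lemma 2(1). A spider that closes and has three long legs lies in $Y_{\{135\}}$ by Lemma 3, up to symmetry, and so it is a limit by Lemma 5. ∎

## 5. An obstruction in every rank

Say that $f$ *folds* a panel of $\mathcal A$ if it identifies the two chambers at that panel. Let $E=X_*(S)\otimes\mathbb R$ and let $W$ be the Weyl group. The next result uses the idea of Arthur's orthogonal sets [A].

**Proposition 6.** *If $f$ is a limit, there are points $H_w\in E$, for $w\in W$, such that for each simple reflection $s=s_\alpha$,*
$$H_{ws}-H_w=\ell_{w,s}\;w\alpha^\vee.\tag{7}$$
*Here $\ell_{w,s}>0$ if $f$ folds the panel between $wC_0$ and $wsC_0$, and $\ell_{w,s}=0$ otherwise.*

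*Proof.* Define $\theta:Z\to E$ by $\langle\chi,\theta(z)\rangle=\log|\chi(z)|$ for all rational characters $\chi$ of $Z$. Choose representatives $n_w$ of $W$ in a compact subgroup.

By the Bruhat decomposition, each $y\in U_\alpha\setminus\{1\}$ lies in $U^-z(y)n_sU^-$ for a unique $z(y)\in Z$, which depends continuously on $y$. The rational characters of the stabiliser of the $\alpha$-panel span the annihilator of $\alpha^\vee$. They have modulus 1 on $y$, $n_s$ and $U^-$. Hence
$$\theta(z(y))=-\ell(y)\alpha^\vee$$
for a continuous real function $\ell$. For $t\in S$ we have $\ell(tyt^{-1})=\ell(y)-\log|\alpha(t)|$. Therefore $\ell(y)\to+\infty$ as $y\to1$.

Move $f$ into the big cell. For a marked apartment $g$ near $f$, write $gn_w\in u_wz_wU^-$ with $u_w\in U$ and $z_w\in Z$. Put $H_w=w\theta(z_w)$. For $y=u_w^{-1}u_{ws}$ we get
$$\theta(z(y))=\theta(z_w)-s\theta(z_{ws}).$$
This is (7) with $\ell_{w,s}=\ell(y)$.

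As $g\to f$, these lengths tend to $+\infty$ on the folded panels and stay bounded on the others. The solutions of (7) with arbitrary real lengths form a vector space. Using a linear section of the map that records the lengths on the unfolded panels, subtract a bounded solution having the same lengths on those panels. For $g$ close enough to $f$, the difference is the required solution. ∎

**Proof of Theorem B(1).** The Coxeter diagram contains nodes $1,2,3$ with $m_{12}=3$, $m_{13}=2$ and $m_{23}=k\in\{3,4\}$. A residue of this type in $\mathcal A$ is the barycentric subdivision of the boundary of a tetrahedron or an octahedron. Types $1,2,3$ correspond to its vertices, edges and faces.

Consider any solution of (7). The four chambers at an edge $e$ of the polyhedron give a rectangle in $E$. So the two type 1 panels there have the same length $d(e)$.

A type 2 panel is a corner of a face, between two edges $e,e'$. Write $\ell(e,e')$ for its length. The six chambers in a face $PQR$ give a closed equiangular hexagon, so
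$$d(PQ)+\ell(PQ,QR)=\ell(QR,RP)+d(RP).$$

Fix a vertex $P$ with neighbours $Q_i$, $i\in\mathbb Z/k$. Put $m_i=PQ_i$ and $r_i=Q_iQ_{i+1}$. Summing over the faces at $P$ gives
$$\sum_i\ell(m_i,r_i)=\sum_i\ell(r_i,m_{i+1}).\tag{8}$$
In type $A_3$, this is a logarithmic form of the cubic relation in [BGS].

Colour the type 2 vertices of $\mathcal A$ as follows. Make $m_1$ black and the other $m_i$ white. Give $r_i$ the colour opposite to that of $m_i$. Colour all remaining type 2 vertices arbitrarily.

Fix two chambers of $\mathcal I$ sharing a type 2 panel. Send each chamber of $\mathcal A$ to one of them, according to the colour of its type 2 vertex. This is a morphism. It folds none of the panels $(m_i,r_i)$, but it folds $(r_1,m_2)$. By (8) and Proposition 6, it is not a limit. ∎

**Proof of Theorem B(2).** Rank one and type $A_2$ are covered by [H]. Complex groups of rank two are covered by Theorem A(1), and rank at least 3 by Theorem B(1). The group $G_2(\mathbb R)$ has non-limits by Lemmas 2 and 3. So does $\mathrm{SO}(2,n)$ for $n\ge3$, by Haettel's condition $c\le1$.

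By the classification of real simple Lie algebras, only type $BC_2$ and $\mathrm{Sp}(2,2)$ remain.

*Type $BC_2$.* Choose $\alpha$ so that $2\alpha$ is a root. Take $1\ne a\in\exp\mathfrak g_{2\alpha}$ and $b=\exp B$ with $0\neq B\in\mathfrak g_\alpha$. For every $x$, the element $\log[a,x]_2$ has no $\mathfrak g_{\alpha+\beta}$-component.

For $y=\exp Y\ne1$, that component of $\log[b,y]_2$ is $[B,Y]$. It is non-zero by $\mathfrak{sl}_2$-theory, because $\langle\alpha,\beta^\vee\rangle<0$. By Theorem A(2), this quadripod is not a limit.

*The group $\mathrm{Sp}(2,2)$.* We show that every quadripod closes.

For one type of centre, $N$ is a real vector space of dimension 10 and the four $N_j$ have dimension 3. So (1) has a non-trivial solution.

For the other type, $N$ is the Heisenberg group $\mathbb H^{1,1}\oplus\operatorname{Im}\mathbb H$, and the $N_j$ are isotropic lines $u_j\mathbb H$. Equation (1) reads
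$$\sum_j u_jx_j=0,\qquad\operatorname{Im}\sum_{i<j}\bar x_i\langle u_i,u_j\rangle x_j=0.$$
The first condition defines a right $\mathbb H$-space of dimension 2. The second asks for an isotropic vector of a skew-Hermitian form on that space. Such a vector exists: the form can be diagonalised, and for a pure quaternion $q\ne0$ the elements $\bar xqx$ exhaust the pure quaternions. ∎

## 6. Universality

We encode arithmetic by von Staudt's constructions, as in Mnëv's theorem [Mn, LV]. The difficulty is that the incidences here hold only asymptotically, in configurations that may degenerate arbitrarily.

### 6.1 Matrices

For a $4\times n$ matrix, let $a_{ijk}$ and $b_{ijk}$ be the minors in columns $i,j,k$ and in rows $1,2,3$ and $1,2,4$ respectively. For sequences of non-zero scalars, write $u\sim v$ if $u/v\to1$.

**Lemma 7.** *The morphism $f_x$ is a limit if and only if there is a sequence of $4\times n$ matrices with $a_J/b_J\to x(J)$ in $\mathbb P^1(K)$ for every triple $J$.*

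*Proof.* If $g|_{\mathcal A}\to f_x$, take the first four rows of $g$ and use Plücker coordinates.

Conversely, by closedness and perturbation, it suffices to treat $x(J)=a_J/b_J$ for the first four rows of a single $n\times n$ matrix $g$ with all minors non-zero. Multiply $g$ on the left by $\operatorname{diag}(t^{w_i})$, where
$$w_1<w_2<w_3=w_4<w_5<\cdots,$$
and let $t\to0$. For $k\ne3$, the only dominant Plücker coordinate of the span of $k$ columns is the one in rows $1,\dots,k$. For $k=3$, the dominant coordinates are $a_J$ and $b_J$. So the limit is $f_x$. ∎

In such a sequence we may assume that all minors are non-zero. After scaling the columns, the first row is $(1,\dots,1)$ and the second has distinct entries $s_i$.

**Lemma 8.** *Consider matrices whose first two rows have this form.*

1. *For a set $R$ of four columns, $a_{R\setminus i}/b_{R\setminus i}=h(s_i)$ for $i\in R$, where $h$ is a ratio of affine functions. Every Möbius map $h$ arises from suitable third and fourth rows.*
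2. *If $a_{pij}/b_{pij}$ stays bounded, while $a_{pik}/b_{pik}$ and $a_{pjk}/b_{pjk}$ tend to $\infty$, then*
$$\frac{a_{pik}}{a_{pjk}}\sim\frac{s_i-s_p}{s_j-s_p}.$$

*Proof.* (1) Interpolate the third row on $R$ by a cubic $\mu s^3+\mu's^2+\cdots$. Then $a_{R\setminus i}$ is the Vandermonde determinant of $R\setminus i$ times $\mu\big(\sum_{j\in R}s_j-s_i\big)+\mu'$. The same holds for the fourth row.

(2) We have the identity
$$(s_i-s_p)a_{pjk}-(s_j-s_p)a_{pik}+(s_k-s_p)a_{pij}=0,$$
and the same identity for $b$. Subtract $a_{pij}/b_{pij}$ times the second from the first. This gives
$$(s_i-s_p)\,a_{pjk}\,(1+o(1))=(s_j-s_p)\,a_{pik}\,(1+o(1)).\qquad∎$$

### 6.2 The pattern

Let $\Omega$ be as in (2). We may assume that the $\Phi_j$ are non-constant.

Let $\Gamma$ be the conic $z^2+w^2=1$ if $K=\mathbb R$. If $K$ is non-Archimedean with uniformiser $\varpi$, let $\Gamma$ be the conic $w^2+w=\varpi z^2$. In both cases $\Gamma$ is smooth and geometrically irreducible, and $\Gamma(K)$ projects onto $\{|z|\le1\}$. In the second case, the last statement follows from parity of valuations and Hensel's lemma.

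Put $V=\mathbb A^m\times\Gamma^r$ and $F=K(V)$. Let $g_1,\dots,g_q\in F\setminus\{0,1\}$ be the list consisting of:

* the coordinates $c_i$;
* the polynomials $\Phi_j$;
* those coefficients of the $\Phi_j$ and of $\Gamma$ that are not images of integers.

Compute the $\Phi_j$, and both sides of each conic equation, by additions and multiplications from $\pm1$, the coordinates and these coefficients. Let $E_0\subset F$ be a finite set containing $0,\pm1,2$, the coordinates, and all terms of these computations. Put
$$E_1=\{g/h:\ g,h\in E_0,\ h\ne0\}.$$

Choose distinct $t_1,\dots,t_q\in F\setminus E_1$. Let $\mathcal P\subset\mathbb P^2(F)$ consist of the following points:

* the affine points $(g,h)$ with $g,h\in E_1$;
* the points at infinity $I_g$ of slope $g$, for $g\in E_1\cup\{\infty\}$;
* the points $A_j=(0,t_j)$, $B_j=(1,t_j)$ and $D_j=(g_j,t_j)$, for $1\le j\le q$.

Each quadruple $R_j=(I_0,A_j,B_j,D_j)$ is collinear and has cross-ratio $g_j$, with the convention that $(\infty,0,1,g)$ has cross-ratio $g$.

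Let $n=|\mathcal P|$, and index the columns by $\mathcal P$. For $\tau\in K^q$, define $x_\tau$ on the triples contained in $R_j$ by
$$x_\tau(R_j\setminus I_0)=\infty,\quad x_\tau(R_j\setminus A_j)=0,\quad x_\tau(R_j\setminus B_j)=1,\quad x_\tau(R_j\setminus D_j)=\tau_j.$$
On every other triple, let $x_\tau$ be $0$ if the triple is collinear and $\infty$ if it is not.

**Proposition 9.** *The morphism $f_{x_\tau}$ is a limit if and only if $\tau=(g_1(v),\dots,g_q(v))$ for some $v\in V(K)$.*

*Proof of "if".* Since $V$ is smooth and irreducible, the $K$-points of any non-empty Zariski open subset are dense in $V(K)$. By closedness, we may therefore assume that $\mathcal P$ specialises at $v$ to distinct points of $\mathbb P^2(K)$ with the same collinear triples. Choose projective coordinates in which these points are the columns of a matrix with rows $(1,s,y)$, where $s$ has distinct entries.

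Choose a row $y'$ that equals $\theta_j\,(s-s_{I_0})$ on each $R_j$. The $\theta_j$ and the entries outside $\bigcup R_j$ are free parameters. If a triple $J$ lies in no $R_j$, some parameter changes exactly one entry of $y'$ on $J$. So for generic parameters, the minor of $(1,s,y')$ on every such $J$ is non-zero.

By Lemma 8(1), we can choose rows $\rho,\rho'$ on each $R_j$ such that the matrix $(1,s,\rho,\rho')$ has the four prescribed ratios $\infty,0,1,g_j(v)$. Subtract constants so that $\rho$ and $\rho'$ vanish at $I_0$. The choices for different $j$ are then compatible. Extend them by zero.

Now let $\varepsilon\to0$ in the matrix with rows
$$1,\qquad s,\qquad\varepsilon^{-1}y+\varepsilon\rho,\qquad y'+\varepsilon\rho'.$$
On the triples of $R_j$, the ratios $a_J/b_J$ are exactly the prescribed ones. On the other collinear triples they tend to 0, and on non-collinear triples they tend to $\infty$. Lemma 7 applies.

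*Proof of "only if".* Take a sequence of matrices as in Lemma 7, with all minors non-zero. The first three rows give points of $\mathbb P^2(K)$ in general position, labelled by $\mathcal P$.

Let $p,i,j$ be distinct collinear labels, not forming one of the triples $R_h\setminus I_0$. Let $k,l$ be labels off their line. Lemma 8(2) gives
$$\frac{a_{pik}}{a_{pjk}}\sim\frac{a_{pil}}{a_{pjl}}.\tag{9}$$

This relation is projectively invariant. Normalise each configuration so that the labels $I_0$, $I_\infty$, $O=(0,0)$ and $O'=(1,1)$ are at their standard positions. Every label $P\ne I_0,I_\infty$ then has affine coordinates $\xi(P),\eta(P)$, which are sequences in $K$. Put
$$\sigma(g)=\eta(I_g)/\xi(I_g)\quad(0\ne g\in E_1),\qquad\sigma(0)=0.$$

**Step 1: consequences of (9).**

* Take $p=I_\infty$, $l=I_0$, and $k=O$ or $O'$. If affine labels $P,P'$ have the same first coordinate $g$, then $\xi(P)\sim\xi(P')$ when $g\ne0$, and $\xi(P)-1\sim\xi(P')-1$ when $g\ne1$. In particular, $\xi(P)\to g$ for $g=0,1$. The same statements hold for $\eta$ and second coordinates.
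* Take $p=I_g$, $(i,j)=(I_0,I_\infty)$ and $(k,l)=(O,O')$. Then the actual slope from $O'$ to $I_g$ is $\sim\sigma(g)$.
* Take $p=O$ or $O'$, and $(k,l)=(I_0,I_\infty)$. If an affine label $P\neq p$ lies on the line through $p$ of slope $g\in E_1\setminus\{0\}$, then the actual slope from $p$ to $P$ is $\sim\sigma(g)$.

**Step 2: arithmetic.** Step 1 gives $\sigma(1)\to1$ and $\eta(1,g)\sim\sigma(g)$. It then gives $\xi(g,g)\sim\eta(g,g)\sim\sigma(g)$. So whenever an affine label has a non-zero coordinate $g\in E_1$, the corresponding actual coordinate is $\sim\sigma(g)$.

The slope from $O$ to $(g,gh)$ and the slope from $O'$ to $(0,g)$ now give
$$\sigma(gh)\sim\sigma(g)\sigma(h),\qquad 1-\eta(0,g)\sim\sigma(1-g),$$
whenever the arguments are non-zero elements of $E_1$. Apply the second relation to $g/(g+h)$, and use the first. For non-zero $g,h,g+h\in E_0$, we obtain
$$\sigma(g+h)=(1+o(1))\,\sigma(g)+(1+o(1))\,\sigma(h).\tag{10}$$

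Also $\sigma(-1)\to-1$. This is trivial in characteristic 2. Otherwise it follows from (10) applied to $1+1=2$ and $2+(-1)=1$.

Consequently, if $\sigma(g)$ and $\sigma(h)$ converge for $g,h\in E_0$, then $\sigma(gh)$ and $\sigma(g+h)$ converge to the product and the sum of the limits, provided their arguments lie in $E_0$. The case $g+h=0$ follows by writing $h=(-1)g$.

**Step 3: the observed values.** By Lemma 8(1), the cross-ratio of the entries $s_i$ on $R_j$ tends to $\tau_j$. Apply Lemma 8(2), with $k=I_\infty$, to the triples $(D_j,A_j,I_0)$ and $(B_j,A_j,I_0)$. It shows that this cross-ratio is
$$\sim\frac{\xi(D_j)-\xi(A_j)}{\xi(B_j)-\xi(A_j)}.$$
We have $\xi(A_j)\to0$, $\xi(B_j)\to1$ and $\xi(D_j)\sim\sigma(g_j)$. Hence $\sigma(g_j)\to\tau_j$.

In Proposition 9, the entry $\tau_j$ belonging to a coefficient $g_j=\gamma\in K$ is understood to be fixed at $\gamma$; only the other entries of $\tau$ vary. Thus $\sigma(\gamma)\to\gamma$ for these coefficients. For integer coefficients the same holds by Step 2.

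**Step 4: the hidden variables are bounded.** Let $(z,w)$ be the coordinates on one of the conics.

Over $\mathbb R$, relation (10) gives
$$(1+o(1))\,\sigma(z)^2+(1+o(1))\,\sigma(w)^2=1.$$
So both sequences are bounded.

Over a non-Archimedean field, it gives
$$(1+o(1))\,\sigma(w)^2+(1+o(1))\,\sigma(w)=\varpi\,\sigma(z)^2.$$
If $|\sigma(w)|>1$ far along the sequence, the left side has even valuation and the right side has odd valuation. So $\sigma(w)$ is bounded, and therefore so is $\sigma(z)$.

Pass to a subsequence on which $\sigma$ converges at every coordinate of $V$, and call the limit point $v$. By Step 2 and induction along the computations, $\sigma$ of each computed term tends to the value of that term at $v$. The two sides of each conic equation are the same element of $F$, so $v\in V(K)$. By Step 3, $g_j(v)=\tau_j$ for all $j$. ∎

### 6.3 Proof of Theorem C

In $x_\tau$, assign the variable $c_i$ to the entry for $c_i$, and the value 0 to the entry for each $\Phi_j$. Each coefficient keeps its own value. By Proposition 9, this pattern has limit locus $\Omega$. For integer equations over $\mathbb R$, $\mathbb C$ or $\mathbb Q_p$ (with $\varpi=p$), no coefficient appears in the list, so the only constants are $0,1,\infty$.

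Over $\mathbb C$, this realises all Zariski closed sets. Conversely, the set of limits is then an algebraic orbit closure, so every limit locus is Zariski closed.

Let $K$ be real or $p$-adic. A limit locus is closed and first-order definable. It is therefore semialgebraic, by the quantifier elimination theorems of Tarski and of Macintyre [Ma, PR].

It remains to write any closed semialgebraic set $\Omega$ in the form (2). Express the sign conditions, or the conditions modulo $d$-th powers, by equations in extra variables, and stratify. This writes $\Omega$ as a finite union of projections of sets $Y(K)$, with each $Y$ smooth, irreducible and affine.

By Hironaka's theorem [Hi], $Y$ is a dense open subset of a smooth closed subvariety $\overline Y\subset\mathbb A^m\times\mathbb P^e$, compatibly with the projection to $\mathbb A^m$. By smoothness, $Y(K)$ is dense in $\overline Y(K)$. Since $\Omega$ is closed, $\overline Y(K)$ also projects into $\Omega$.

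Every point of $\mathbb P^e(K)$ has homogeneous coordinates of modulus at most 1, one of which equals 1. So $\Omega$ is a finite union of sets of the form (2). Such a union again has the form (2), by multiplying equations. ∎

**Example.** Let $n=7$. Let $x$ be 0 on the lines of the Fano plane $\mathbb P^2(\mathbb F_2)$ and $\infty$ on the other triples. Then $f_x$ is a limit if and only if $\operatorname{char}K=2$.

In characteristic 2, the construction in the "if" part applies, with no quadruples.

Conversely, suppose $f_x$ is a limit. By Step 1, the labels $(1,0)$ and $(0,1)$ converge to these points of $K^2$, and $\sigma(1)\to1$. Relation (9) with $(p,i,j,k,l)=(I_\infty,I_1,I_0,O,O')$ gives $\xi(I_1)\sim\xi(I_1)-1$, so $\xi(I_1)\to\infty$. Hence the slopes from $(1,0)$ to $I_1$ and to $(0,1)$ tend to $1$ and $-1$ respectively. These three labels are collinear, so (9) forces $1=-1$.

## 7. Proof of Theorem D

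The image of a morphism is gallery-connected. This proves necessity.

For sufficiency, call a family $(V_{i,j})_{0\le i\le a,\ 0\le j\le b}$ of subspaces of $K^{a+b}$ a *grid* if it is increasing in both indices and $\dim V_{i,j}=i+j$. Write $\{1,\dots,a+b\}=A\sqcup B$ with $|A|=a$. We first show that for every grid, the morphism
$$J\longmapsto V_{|J\cap A|,\,|J\cap B|}\tag{11}$$
is a limit.

The space of grids is a Bott–Samelson tower. One first chooses the complete flag formed by the $V_{i,0}$ and the $V_{a,j}$. One then successively chooses $V_{i-1,j+1}$ in the projective line of subspaces between $V_{i-1,j}$ and $V_{i,j+1}$. So the grids with $V_{i-1,j+1}\ne V_{i,j}$ for all $i,j$ are dense. For these, induction gives $V_{i,j}=V_{i,0}\oplus V_{0,j}$.

The morphism onto any single complete flag is a limit, by the diagonal scaling in Lemma 7 with distinct weights. Apply this in $V_{a,0}$ and in $V_{0,b}$, and take the union of the two bases. This shows that (11) is a limit for a dense set of grids, and hence for all grids.

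Now let $C_0,\dots,C_l$, with $l\ge1$, be a gallery whose union is $\Sigma$; repetitions are allowed. Put $a=k=dl$, $b=k+d$ and $n=a+b$. Let $V_{i,j}$ be the $(i+j)$-dimensional member of the complete flag $\tau*C_{\lfloor i/d\rfloor}$. Consecutive flags differ in at most one member, so this is a grid.

Along a maximal chain of subsets $J$, the $d-1$ dimensions strictly between $k$ and $k+d$ involve at most two consecutive flags $C_h,C_{h+1}$. These differ in at most one member, so the image of the chain is $\tau*C_h$ or $\tau*C_{h+1}$. Each $\tau*C_h$ occurs: start the chain with $dh$ elements of $A$, followed by all of $B$.

Thus (11) is a non-injective limit with image $\tau*\Sigma$. By [H], this image is a visual limit of maximal flats. ∎
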